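\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]
\newtheorem{defi}[thm]{Definition}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Uc{{\mathcal U}}
\newcommand\Zc{{\mathcal Z}}
\newcommand\id{{\mathrm{id}}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Quasitraces and selflessness of tensor products with an exact factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be unital C$^*$--algebras, with $A$ exact.
We show that $A\otimes_{\min}B$ has a quasitrace that is not a trace if and only if
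$B$ has such a quasitrace and $A$ has an amenable tracial state.
We then answer in the negative the question whether the tensor product of a selfless C$^*$--algebra $A$
with a simple monotracial C$^*$--algebra is always selfless.
For separable, exact, $\Zc$--stable $A$, it is always selfless precisely when the trace of $A$ is not amenable.
\end{abstract}

\maketitle

\section*{Introduction and statement of results.}

A C$^*$--algebra with a faithful tracial state is {\em selfless}, in the sense of Robert~\cite{R:selfless},
if its norm ultrapower contains a semicircular element which generates, together with the algebra, a reduced free product.
Ozawa~\cite{Oz} discovered that this property can be verified through the universal property of Pimsner's Toeplitz algebras,
and introduced the stronger property of {\em complete selflessness}.
Robert~\cite{R:comparison} has since proved that, for infinite dimensional simple C$^*$--algebras with a unique tracial state,
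selflessness is the same as strict comparison with respect to that trace.

The following problem is listed as open in Kunnawalkam Elayavalli's survey~\cite{KE}.
\begin{quote}
If $A$ is selfless and $B$ is simple with a unique tracial state, is the minimal tensor product $A\otimes B$ selfless?
\end{quote}
The answer is known to be positive when $B$ is exact; see~\cite{Oz}, \cite{GJKPR} and Lemma~\ref{lem:known} below.
We show that it is negative in general, even when $A$ is the Jiang--Su algebra $\Zc$.
(In~\cite{KE} the known case is recorded with the exactness hypothesis on $A$.
Our example shows that it does not suffice there.)
The obstruction comes from quasitraces, and whether it occurs depends on the amenability of the trace of $A$.

Haagerup~\cite{Ha} proved that quasitraces on exact C$^*$--algebras are traces.
On the way he showed that $C^*_r(\mathbf F_\infty)\otimes B$ is properly infinite whenever $B$ has no tracial state.
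A second proof of his theorem, by random matrices, is in~\cite{HT},
and the connection with finiteness of tensor products was studied further by Milh\o j and R\o rdam~\cite{MR}.
A quasitrace that is not a trace has now been constructed~\cite{OAI}.
In~\S\ref{sec:qt} we determine when such quasitraces survive in a tensor product with an exact factor (Theorem~\ref{thm:qt}):
\begin{quote}
\em If $A$ is exact, then $A\otimes B$ has a quasitrace that is not a trace if and only if
$A$ has an amenable tracial state and $B$ has a quasitrace that is not a trace.
\end{quote}
The case $B=\Cpx$ is Haagerup's theorem.
As a consequence we find exactly when a tensor product of two unital simple C$^*$--algebras, one of them exact, is stably finite.

The main step is taken in~\S\ref{sec:creation}.
A creation operator on Fock space is a proper isometry,
so it is far from the tracial algebra generated by the semicircular elements.
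We show that, if $A\subseteq\Oc_2$ has no amenable tracial state,
then suitable creation operators with coefficients in $A$ are close in norm
to semicircular sums with coefficients in $\Oc_2$.
Since $\Oc_2$ is nuclear, their relations can be transferred to $\Oc_2\otimes D$ for any selfless $D$.
These relations then persist after tensoring with an arbitrary C$^*$--algebra.

In~\S\ref{sec:example}, starting from the result of~\cite{OAI}, we build a separable simple C$^*$--algebra
that has exactly one tracial state and has another quasitrace.
This gives the negative answer, and it is the only place where~\cite{OAI} enters.
In~\S\ref{sec:selfless} we prove positive results.
Altogether, for $A$ exact and selfless with trace $\tau$, and $B$ simple with unique tracial state $\rho$, we obtain the following.
\begin{enumerate}
\item[(a)] If $\rho$ is the only quasitrace on $B$, then $A\otimes B$ is selfless.
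\item[(b)] If $B$ has another quasitrace and $\tau$ is amenable, then $A\otimes B$ is not selfless.
\item[(c)] If $\tau$ is not amenable and $A$ is separable and $\Zc$--stable,
then $A\otimes B$ is completely selfless, whatever the quasitraces of $B$ may be.
\end{enumerate}
Thus every pair $(A,B)$ with $A$ separable, exact and $\Zc$--stable is decided.
We do not know whether $\Zc$--stability is needed in~(c).
Nor do we decide whether the tensor product of two selfless algebras, neither of them exact, is selfless.

The first two sections contain background on quasitraces and on Toeplitz algebras, with a few lemmas.

\section*{Notation.}

C$^*$--algebras other than ideals and hereditary subalgebras are unital, as are inclusions.
A homomorphism is a unital $*$--homomorphism.
We write $\otimes$ for the minimal and $\odot$ for the algebraic tensor product,
and $C_\Uc$ for the norm ultrapower of $C$ along an ultrafilter $\Uc$ on some set.
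The letter $\omega$ denotes a free ultrafilter on the positive integers.
An algebra is {\em monotracial} if it has exactly one tracial state.
Cuntz subequivalence is written $\precsim$, and $d_\tau(a)=\lim_n\tau(a^{1/n})$.
We say that $C$ has {\em strict comparison with respect to $\tau$} if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$
for positive matrices $a,b$ over $C$.

\section{Preliminaries on quasitraces.}
\label{sec:prelim}

By a {\em quasitrace} we mean a $2$--quasitrace $Q$ with $Q(1)=1$.
We shall use the following facts, for which see~\cite{BH} and~\cite[\S\S2--4]{Ha}.

\begin{enumerate}
\item[(Q1)] A quasitrace $Q$ on $C$ extends canonically to every $M_n(C)$, with $Q(1_n)=n$.
The extension is linear on commutative subalgebras, preserves order, and satisfies $Q(z^*z)=Q(zz^*)$.
In particular $|Q(a)-Q(b)|\le n\|a-b\|$ for selfadjoint $a,b\in M_n(C)$.
\item[(Q2)] The set $\{x\mid Q(x^*x)=0\}$ is a closed ideal, called the kernel of $Q$,
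and $Q$ descends to the quotient by any closed ideal contained in it.
\item[(Q3)] The limit along an ultrafilter of quasitraces on algebras $C_\lambda$ is a quasitrace on $\prod C_\lambda$.
The quasitraces on $C$ form a compact convex set, in which the tracial states form a closed convex subset.
\item[(Q4)] Let $Q$ be an extreme quasitrace on $C$ and let $J$ be the kernel of the limit quasitrace along $\omega$ on $\ell^\infty(C)$.
Then the image of $C$ in $\ell^\infty(C)/J$ lies in a subalgebra $\Mc$ that is a finite AW$^*$--factor.
A finite AW$^*$--factor has only one quasitrace.
\item[(Q5)] An algebra has no tracial state if and only if it contains elements $z_1,\ldots,z_r$ with
$\sum z_i^*z_i=1$ and $\|\sum z_iz_i^*\|<1$.
By passing to products of the $z_i$, the last norm can be made arbitrarily small.
\end{enumerate}

By (Q3) and the Krein--Milman theorem, an algebra that has a quasitrace which is not a trace has an extreme one.
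The next lemma is a step in Haagerup's proof of his theorem.

\begin{lemma}
\label{lem:witness}
Let $Q$ be an extreme quasitrace on $C$ that is not a trace.
Then the algebra $\Mc$ of {\rm(Q4)} has no tracial state, and for every $\delta>0$ there are $z_1,\ldots,z_r\in C$ with
\[
\sum z_i^*z_i\le1,\qquad Q\Bigl(\sum z_i^*z_i\Bigr)>1-\delta,\qquad\Bigl\|\sum z_iz_i^*\Bigr\|<\delta.
\]
\end{lemma}

\begin{proof}
A tracial state on $\Mc$ would equal the limit quasitrace, and $Q$ would be linear.
So there is none, and by (Q5) there are $g_1,\ldots,g_r\in\Mc$ with $\sum g_i^*g_i=1$ and $\|\sum g_ig_i^*\|<\delta$.
Lift them to $\ell^\infty(C)$ and multiply the lifts on the right by $1-e$, where $e$ runs through an approximate unit of $J$.
The norms of the resulting row and column tend to the corresponding norms in the quotient.
After rescaling, we obtain lifts $\tilde z_i$ of $cg_i$, for a scalar $c$ with $1-\delta<c^2\le1$, such that
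$\sum\tilde z_i^*\tilde z_i\le1$ and $\|\sum\tilde z_i\tilde z_i^*\|<\delta$.
The limit quasitrace of $\sum\tilde z_i^*\tilde z_i$ is $c^2$, so some coordinate has the required properties.
\end{proof}

A tracial state on $A\subseteq B(H)$ is {\em amenable} if it extends to a state on $B(H)$
that is invariant under conjugation by the unitaries of $A$.
If $\tau$ is amenable, then $a\otimes\bar b\mapsto\tau(ab^*)$ defines a state on $A\otimes\bar A$.
Moreover, there is a net of unital completely positive maps $\phi_\lambda:A\to M_{n(\lambda)}$
that is asymptotically multiplicative in the normalized Hilbert--Schmidt norms.
See~\cite[Theorem 6.2.7]{BO}.

\begin{lemma}
\label{lem:extend}
If $A$ has an amenable tracial state, then every quasitrace $Q$ on $B$ extends to a quasitrace on $A\otimes B$.
\end{lemma}

\begin{proof}
Take $\phi_\lambda$ as above.
On $\prod_\lambda M_{n(\lambda)}\otimes B$, form the limit of the quasitraces $n(\lambda)^{-1}Q$ along a cofinal ultrafilter,
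and let $J$ be its kernel.
The maps $\phi_\lambda\otimes\id$ induce a unital completely positive map from $A\otimes B$ to the quotient by $J$.
It is multiplicative on $1\otimes B$.
It is also multiplicative on $A\otimes1$, because $n^{-1}Q$ restricts to the normalized trace on $M_n\otimes1$.
Its multiplicative domain is therefore all of $A\otimes B$, and we may pull back the limit quasitrace.
\end{proof}

\section{Toeplitz algebras and selflessness.}
\label{sec:toeplitz}

This section recalls how reduced free products sit inside Toeplitz algebras and how this is used to prove selflessness.
Nothing in it is new.

Let $C\ne\Cpx$ have a faithful tracial state $\tau$.
Let $\Tc_m(C)$ be the Toeplitz--Pimsner algebra of the Hilbert $C,C$--bimodule $L^2(C,\tau)\otimes\Cpx^m\otimes C$.
It is generated by $C$ and creation operators $\ell_1,\ldots,\ell_m$ satisfying
\begin{equation}
\label{eq:toeplitz}
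\ell_i^*x\ell_j=\delta_{ij}\tau(x)1,\qquad(x\in C),
\end{equation}
and by~\cite[Theorem 3.4]{Pi} it is universal for these relations.
For any $B$, the algebra $\Tc_m(C)\otimes B$ is the Toeplitz--Pimsner algebra of the exterior tensor product of this bimodule with $B$
(see~\cite[\S4.6]{BO}).
Hence it is the universal algebra generated by $C\otimes B$ and operators $\ell_i$ that commute with $B$ and satisfy~\eqref{eq:toeplitz}.

Let $\Sc_m(C)\subseteq\Tc_m(C)$ be generated by $C$ and the elements $s_i=\ell_i+\ell_i^*$.
By~\cite[Theorem 2.3]{Sh} and~\cite{BD}, this is the reduced free product of $(C,\tau)$ with the algebra of $m$ free semicircular elements.
This way of placing reduced free products in Pimsner's algebras is the one used by Dykema and Shlyakhtenko~\cite[\S3]{DS}.
The algebra $\Sc_m(C)$ is simple and monotracial~\cite{Dy},
so any homomorphism from it to $C_\Uc$ is injective and trace preserving.
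In view of~\cite[Theorem 2.6]{R:selfless}, the definitions of Robert and Ozawa can thus be put as follows.
We consider only the tracial case.

\begin{defi}
The algebra $(C,\tau)$ is {\em selfless} if, for some ultrafilter $\Uc$, the diagonal embedding of $C$ extends to a homomorphism
$\sigma:\Sc_1(C)\to C_\Uc$.
It is {\em completely selfless} if $\sigma$ can be chosen so that, for every $B$, the map $\sigma\odot\id$ induces a homomorphism
$\Sc_1(C)\otimes B\to(C\otimes B)_\Uc$.
\end{defi}

We need these results of Robert.
\begin{enumerate}
\item[(S1)] If $C$ is selfless, then for every $m$ the diagonal embedding extends to a homomorphism from $\Sc_m(C)$ to an ultrapower of $C$.
The algebra $\Zc$ is selfless. See~\cite{R:selfless}.
\item[(S2)] A selfless algebra $(C,\tau)$ is simple and infinite dimensional, has strict comparison with respect to $\tau$,
has no quasitrace other than $\tau$, and contains a unital copy of $\Zc$. See~\cite{R:selfless} and~\cite{R:class}.
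\item[(S3)] An infinite dimensional, simple, monotracial algebra that has strict comparison with respect to its trace is selfless.
In particular, II$_1$ factors are selfless. See~\cite{R:comparison}.
\end{enumerate}
Separability is immaterial in (S3): an algebra satisfying the hypotheses is a directed union of separable ones that do,
and selflessness passes to directed unions.

If $A$ is exact, there is a canonical homomorphism $A\otimes D_\Uc\to(A\otimes D)_\Uc$.
So for $A$ exact and $D$ selfless, (S1) provides a homomorphism
\begin{equation}
\label{eq:transfer}
A\otimes\Sc_m(D)\longrightarrow(A\otimes D)_\Uc
\end{equation}
that extends the diagonal embedding of $A\otimes D$ and maps $1\otimes\Sc_m(D)$ into $(1\otimes D)_\Uc$.

The following criterion is Ozawa's~\cite{Oz}.

\begin{lemma}
\label{lem:criterion}
Let $C\subseteq E$.
Suppose that there is a net $(T_\lambda)$ in $E$ with $T_\lambda+T_\lambda^*\in C$ and
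$\|T_\lambda^*xT_\lambda-\tau(x)1\|\to0$ for all $x\in C$.
Then $(C,\tau)$ is completely selfless.
\end{lemma}

\begin{proof}
We may assume the net is bounded.
Let $\Uc$ be a cofinal ultrafilter.
For any $B$, the element $T=(T_\lambda\otimes1)$ of $(E\otimes B)_\Uc$ commutes with $B$ and satisfies~\eqref{eq:toeplitz}.
Universality gives a homomorphism $\Tc_1(C)\otimes B\to(E\otimes B)_\Uc$ sending $\ell_1$ to $T$,
and it maps $\Sc_1(C)\otimes B$ into $(C\otimes B)_\Uc$.
\end{proof}

By a {\em measure on $A$} we shall mean a finitely supported probability measure $\mu$ on the unitary group of $A$.
Put
\[
\Theta_\mu(a)=\sum_u\mu(u)\,uau^*,\qquad M_\mu=\sum_u\mu(u)\,u\otimes\bar u\in A\otimes\bar A.
\]
Both are contractions, and both turn convolution into products.
Let $\check\mu(u)=\mu(u^*)$, and call $\mu$ symmetric if $\check\mu=\mu$.
For symmetric $\mu$, let $x_1,\ldots,x_n$ list the selfadjoint elements
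$\mu(u)^{1/2}\operatorname{Re}u$ and $\mu(u)^{1/2}\operatorname{Im}u$.
Pairing $u$ with $u^*$ gives
\begin{equation}
\label{eq:family}
\Theta_\mu(a)=\sum_kx_kax_k,\qquad M_\mu=\sum_kx_k\otimes\bar x_k.
\end{equation}

If $(A,\tau)$ is simple and monotracial, then by the theorem of Haagerup and Zsid\'o~\cite{HZ},
for every finite set $F\subseteq A$ and $\eps>0$ there is a measure $\mu$ with
\begin{equation}
\label{eq:dixmier}
\|\Theta_\mu(a)-\tau(a)1\|<\eps,\qquad(a\in F).
\end{equation}
This remains true when $\mu$ is replaced by $\check\mu*\nu*\mu$, which is symmetric whenever $\nu$ is.
In particular, we may take $\mu$ symmetric.

We include the proof of the known case of the problem, since we need it for nonseparable $D$.

\begin{lemma}[\cite{Oz}, \cite{GJKPR}]
\label{lem:known}
If $(A,\tau)$ is simple, monotracial and exact, and $(D,\kappa)$ is selfless, then $A\otimes D$ is selfless.
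\end{lemma}

\begin{proof}
Given $F$ and $\eps$, choose a symmetric $\mu$ satisfying~\eqref{eq:dixmier}, and let
$L=\sum_kx_k\otimes\ell_k\in A\otimes\Tc_n(D)$.
Then $L^*(a\otimes d)L=\kappa(d)\Theta_\mu(a)\otimes1$ and $L+L^*\in A\otimes\Sc_n(D)$.
In an ultraproduct over the pairs $(F,\eps)$, these isometries satisfy~\eqref{eq:toeplitz} for $A\otimes D$.
So $\Sc_1(A\otimes D)$ maps to the ultraproduct of the algebras $A\otimes\Sc_n(D)$, diagonally on $A\otimes D$.
Now apply~\eqref{eq:transfer}, and recall that an ultraproduct of ultrapowers is an ultrapower.
\end{proof}

\section{Creation operators from nonamenability.}
\label{sec:creation}

Here we produce approximate creation operators in $\Oc_2\otimes D$ whose real parts lie in $A\otimes D$.
We begin with the familiar description of nonamenability by a spectral gap, which goes back to Connes and Kirchberg.

\begin{lemma}
\label{lem:gap}
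An algebra $A$ has no amenable tracial state if and only if $\|M_\nu\|<1$ for some measure $\nu$ on $A$.
In that case there are symmetric measures $\nu$ with $\|M_\nu\|$ arbitrarily small.
\end{lemma}

\begin{proof}
An amenable tracial state gives a state on $A\otimes\bar A$ with value $1$ at every $M_\nu$.
Conversely, suppose that $\|M_\nu\|=1$ for all $\nu$.
Let $A\subseteq B(H)$, so that $A\otimes\bar A$ acts faithfully on the Hilbert--Schmidt operators on $H$.
Take $\nu$ uniform on a finite set $S$ of unitaries containing $1$.
By uniform convexity, there are Hilbert--Schmidt operators $\xi$ with $\|\xi\|_2=1$
and with $\|u\xi u^*-\xi\|_2$ arbitrarily small for all $u\in S$.
As $S$ increases and the error tends to zero, the states $T\mapsto\operatorname{Tr}(\xi^*T\xi)$ have a cluster point,
and its restriction to $A$ is an amenable tracial state.
For the last statement, take convolution powers of $\check\nu*\nu$.
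\end{proof}

The next lemma rests on the fact that the norm of $R+C$ is dominated by that of the operator Hilbert space.
This fact, and its use in characterizing injectivity, are due to Pisier and Haagerup; see~\cite{Ps:proj} and~\cite{Ps:OH}.
For selfadjoint elements the decomposition can be written down explicitly.

\begin{lemma}
\label{lem:split}
Let $x_1,\ldots,x_n$ be selfadjoint elements of a nuclear C$^*$--algebra $E$, and let $\eta>0$ satisfy
$\|\sum x_k\otimes\bar x_k\|<\eta^2$.
Then there are $t_1,\ldots,t_n\in E$ with
\[
x_k=t_k+t_k^*,\qquad\Bigl\|\sum_kt_kt_k^*\Bigr\|^{1/2}\le\eta.
\]
\end{lemma}

\begin{proof}
Choose unital completely positive maps $\phi:E\to M_d$ and $\psi:M_d\to E$ with
$\|\psi\phi(x_k)-x_k\|\le\eta/\sqrt n$, and put $y_k=\phi(x_k)$.
The positive map $\Lambda(h)=\sum y_khy_k$ on $M_d$ has norm $\|\sum y_k\otimes\bar y_k\|<\eta^2$ with respect to the Hilbert--Schmidt norm.
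Hence $h=\sum_{j\ge0}\eta^{-2j}\Lambda^j(1)$ converges, $h\ge1$, and
\[
\Lambda(h)=\eta^2(h-1)\le\eta^2h.
\]
Define
\[
r_k=\int_\Reals h^{-\frac12+i\theta}\,y_k\,h^{\frac12-i\theta}\,\frac{d\theta}{2\cosh\pi\theta}.
\]
Work in a basis in which $h$ is diagonal, with entries $h_p$.
Since $\int_\Reals e^{iv\theta}(\cosh\pi\theta)^{-1}d\theta=(\cosh(v/2))^{-1}$, we have
\[
(r_k)_{pq}=\frac{h_q}{h_p+h_q}\,(y_k)_{pq},
\]
and so $r_k+r_k^*=y_k$.
For each $\theta$, the row with entries $h^{-\frac12+i\theta}y_kh^{\frac12-i\theta}$ has norm
$\|h^{-1/2}\Lambda(h)h^{-1/2}\|^{1/2}\le\eta$.
The measure in the integral has mass $1/2$, so the row $(r_1,\ldots,r_n)$ has norm at most $\eta/2$.

Finally, let $t_k=\psi(r_k)+\frac12\bigl(x_k-\psi(y_k)\bigr)$.
Then $t_k+t_k^*=x_k$, and the row $(t_1,\ldots,t_n)$ has norm at most $\eta/2+\eta/2$.
\end{proof}

By Kirchberg's theorem~\cite{KP}, every separable exact algebra embeds unitally in $\Oc_2$.

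\begin{prop}
\label{prop:creation}
Let $A\subseteq\Oc_2$ have no amenable tracial state, and let $(D,\kappa)$ be selfless.
Let $F\subseteq A$ and $F'\subseteq D$ be finite sets, let $m\ge1$ and $\eps>0$, and let $\mu_0$ be a measure on $A$.
Then there are a measure of the form $\mu=\check\mu_0*\nu*\mu_0$ and elements $T_1,\ldots,T_m\in\Oc_2\otimes D$ such that
$T_i+T_i^*\in A\otimes D$ and
\begin{equation}
\label{eq:creation}
\bigl\|T_i^*(a\otimes d)T_j-\delta_{ij}\,\kappa(d)\,\Theta_\mu(a)\otimes1\bigr\|<\eps
\end{equation}
for all $a\in F$, $d\in F'$ and $1\le i,j\le m$.
\end{prop}

\begin{proof}
We may assume that $F$ and $F'$ consist of contractions.
Choose $\eta>0$ with $4\eta+4\eta^2<\eps$.
By Lemma~\ref{lem:gap} there is a symmetric $\nu$ with $\|M_\nu\|<\eta^2$.
Then $\mu=\check\mu_0*\nu*\mu_0$ is symmetric and $\|M_\mu\|<\eta^2$.
Take $x_1,\ldots,x_n\in A$ as in~\eqref{eq:family}, and write $x_k=t_k+t_k^*$ in $\Oc_2$ by Lemma~\ref{lem:split}.

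Index the creation operators of $\Tc_{mn}(D)$ as $\ell_{ik}$, and set
\[
L_i=\sum_kx_k\otimes\ell_{ik}\in A\otimes\Tc_{mn}(D),\qquad
W_i=\sum_kt_k\otimes s_{ik}\in\Oc_2\otimes\Sc_{mn}(D).
\]
By~\eqref{eq:toeplitz} and~\eqref{eq:family},
\[
L_i^*(a\otimes d)L_j=\delta_{ij}\,\kappa(d)\,\Theta_\mu(a)\otimes1.
\]
In particular, each $L_i$ is an isometry.
Let $R_i=\sum_kt_k^*\otimes\ell_{ik}$.
Then $R_i^*R_i=\sum_kt_kt_k^*\otimes1$, so $\|R_i\|\le\eta$, and
\[
W_i-L_i=\sum_kt_k\otimes\ell_{ik}^*-\sum_kt_k^*\otimes\ell_{ik}=R_i^*-R_i.
\]
Thus $\|W_i-L_i\|\le2\eta$, and~\eqref{eq:creation} holds with $W_i$ in place of $T_i$.

These are finitely many strict norm inequalities in $\Oc_2\otimes\Sc_{mn}(D)$.
Apply the homomorphism~\eqref{eq:transfer} with $\Oc_2$ as the exact factor,
and represent the image of $s_{ik}$ by a bounded family $(c_{ik}^\lambda)_\lambda$ of selfadjoint elements of $D$.
For some $\lambda$, the elements $T_i=\sum_kt_k\otimes c_{ik}^\lambda$ satisfy~\eqref{eq:creation}.
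Moreover, $T_i+T_i^*=\sum_kx_k\otimes c^\lambda_{ik}$ lies in $A\otimes D$.
\end{proof}

\section{Quasitraces on tensor products.}
\label{sec:qt}

We now prove the theorem on quasitraces.
The first lemma is an approximate form of Haagerup's computation with semicircular sums~\cite[\S2]{Ha}.
Its point is that the creation operators need not commute with the coefficients.

\begin{lemma}
\label{lem:obstruct}
Let $C\subseteq E$, let $Q$ be a quasitrace on $C$, and let $z_1,\ldots,z_r\in C$ satisfy
$a=\sum z_i^*z_i\le1$ and $\|\sum z_iz_i^*\|\le10^{-4}$.
Suppose that there are a unital linear contraction $\Theta:C\to E$ and $T_1,\ldots,T_{2r}\in E$ such that $T_i+T_i^*\in C$ and
\[
\|T_i^*xT_j-\delta_{ij}\Theta(x)\|\le10^{-4}r^{-2}
\]
for all $i,j$, whenever $x=1$ or $x=z_kz_l^*$.
Then $Q(a)<3/5$.
\end{lemma}

\begin{proof}
Consider the $1\times2$ matrices
\[
U=\Bigl(\sum_{i=1}^rT_iz_i,\ \sum_{i=1}^rT_{r+i}z_i\Bigr),\qquad
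V=\Bigl(\sum_{i=1}^rT_i^*z_i,\ \sum_{i=1}^rT_{r+i}^*z_i\Bigr).
\]
Their sum $Z$ has entries in $C$.
The $z_i$ are contractions, so the hypothesis for $x=1$ gives $\|U^*U-a\otimes1_2\|\le2\cdot10^{-4}$.
Hence $\|U\|\le1.001$.
The hypothesis for $x=z_kz_l^*$ gives
\[
\|VV^*\|\le2\Bigl\|\Theta\Bigl(\sum z_iz_i^*\Bigr)\Bigr\|+2\cdot10^{-4}\le4\cdot10^{-4},
\]
so $\|V\|\le0.02$.
It follows that $\|Z^*Z-a\otimes1_2\|<0.05$, and by (Q1),
\[
2Q(a)-0.1\le Q(Z^*Z)=Q(ZZ^*)\le\|Z\|^2\le1.05.\qedhere
\]
\end{proof}

We record one more use of exactness.
Let $\rho$ be a tracial state on $B$, let $N=\pi_\rho(B)''$, and let
\[
J_\rho=\{(b_n)\in\ell^\infty(B)\mid\lim\nolimits_\omega\rho(b_n^*b_n)=0\}.
\]
By Kaplansky's density theorem, $\ell^\infty(B)/J_\rho$ is the tracial ultrapower $N^\omega$.
So, for exact $A$,
\begin{equation}
\label{eq:quotient}
\bigl(A\otimes\ell^\infty(B)\bigr)/(A\otimes J_\rho)=A\otimes N^\omega\supseteq A\otimes N.
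\end{equation}

\begin{thm}
\label{thm:qt}
Let $A$ be an exact C$^*$--algebra and let $B$ be any C$^*$--algebra.
Then $A\otimes B$ has a quasitrace that is not a trace if and only if
$A$ has an amenable tracial state and $B$ has a quasitrace that is not a trace.
\end{thm}

\begin{proof}
The two conditions are sufficient by Lemma~\ref{lem:extend}.

For the converse, let $Q$ be an extreme quasitrace on $A\otimes B$ that is not a trace.
By Lemma~\ref{lem:witness} and a small perturbation, there are $z_1,\ldots,z_r\in A\odot B$ with
\begin{equation}
\label{eq:z}
\sum z_i^*z_i\le1,\qquad\Bigl\|\sum z_iz_i^*\Bigr\|\le10^{-4},\qquad Q\Bigl(\sum z_i^*z_i\Bigr)>\frac35.
\end{equation}

\begin{claim}
\label{claim:amenable}
$A$ has an amenable tracial state.
\end{claim}
\begin{proof}
Suppose not.
By Lemma~\ref{lem:gap}, there is a separable subalgebra $A_0\subseteq A$ without amenable tracial states
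such that every $z_i$ lies in $A_0\odot B$.
Embed $A_0$ in $\Oc_2$, and put
\[
C=A_0\otimes\Zc\otimes B\subseteq E=\Oc_2\otimes\Zc\otimes B.
\]
The trace $\kappa$ of $\Zc$ is amenable, so by Lemma~\ref{lem:extend} the restriction of $Q$ to $A_0\otimes B$ extends to $C$.

Write $1$ and each $z_kz_l^*$ as a finite sum $\sum_pa_p\otimes b_p$ in $A_0\odot B$.
Let $F$ be the set of all the $a_p$ that occur, and let $K$ be the largest of the sums $\sum_p\|b_p\|$.
Apply Proposition~\ref{prop:creation} with $D=\Zc$, $F'=\{1\}$, $m=2r$, $\eps=10^{-4}r^{-2}K^{-1}$ and any $\mu_0$.
The elements $T_i\otimes1_B$ and the unital completely positive map
$\Theta=\Theta_\mu\otimes\kappa(\cdot)1\otimes\id_B$
then satisfy the hypotheses of Lemma~\ref{lem:obstruct}.
Its conclusion contradicts~\eqref{eq:z}, and Claim~\ref{claim:amenable} follows.
\end{proof}

\begin{claim}
\label{claim:nontrace}
The restriction $\rho$ of $Q$ to $B$ is not a trace.
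\end{claim}
\begin{proof}
Suppose it is, and let $N=\pi_\rho(B)''$.
The limit quasitrace on $\ell^\infty(A\otimes B)$ restricts to a quasitrace on $A\otimes\ell^\infty(B)$.
Its kernel contains $1\otimes J_\rho$, and hence contains $A\otimes J_\rho$.
By (Q2) and~\eqref{eq:quotient}, there is a quasitrace $\tilde Q$ on $A\otimes N$ with $Q=\tilde Q\circ(\id\otimes\pi_\rho)$.

The algebra $N$ is a factor.
Indeed, a central projection $p\ne0,1$ would give the decomposition
$\tilde Q=\tilde Q(p\,\cdot)+\tilde Q((1-p)\,\cdot)$ into multiples of quasitraces.
Since $Q$ is extreme, we would have $\rho(pb)=\rho(p)\rho(b)$ for all $b\in\pi_\rho(B)$, and $p$ would be a scalar.

If $N$ is a matrix algebra, then $A\otimes N$ is exact and $\tilde Q$ is a trace by Haagerup's theorem, contrary to the choice of $Q$.
So $N$ is a II$_1$ factor, and is selfless by (S3).
Put
\[
C=A\otimes\Sc_{2r}(N)\subseteq E=A\otimes\Tc_{2r}(N).
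\]
By~\eqref{eq:transfer} and (Q3), $\tilde Q$ extends to $C$.
Let $T_i=1\otimes\ell_i$, and let $\Theta$ be the slice map of $C$ onto $A\otimes1$ given by the trace of $\Sc_{2r}(N)$.
Then $T_i^*xT_j=\delta_{ij}\Theta(x)$ for all $x\in A\otimes N$.
Lemma~\ref{lem:obstruct}, applied to the images of the $z_i$, again contradicts~\eqref{eq:z}.
This establishes Claim~\ref{claim:nontrace}.
\end{proof}

The two claims give the theorem.
\end{proof}

\begin{cor}
Let $A$ and $B$ be simple C$^*$--algebras, with $A$ exact.
Then $A\otimes B$ is stably finite if and only if either both $A$ and $B$ have tracial states,
or $A$ has an amenable tracial state and $B$ is stably finite.
\end{cor}

\begin{proof}
The algebra $A\otimes B$ is simple, and a simple algebra is stably finite if and only if it has a quasitrace~\cite{Cu},~\cite{BH}.
The first condition gives a product trace, and the second gives a quasitrace by Lemma~\ref{lem:extend}.
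Conversely, a quasitrace on $A\otimes B$ yields the first condition if it is a trace,
and yields the second by Theorem~\ref{thm:qt} if it is not.
\end{proof}

\section{A monotracial algebra with a second quasitrace.}
\label{sec:example}

This section gives the negative answer to the problem.
From~\cite{OAI} we take only the statement that some C$^*$--algebra has a quasitrace that is not a trace.
We use an inductive limit with finite dimensional summands, of the kind employed by Dadarlat~\cite{Da}.
The connecting maps also involve endomorphisms that fix the given quasitrace and move all tracial states close to one character.

\begin{thm}
\label{thm:example}
There is a separable, simple, monotracial C$^*$--algebra having a quasitrace that is not a trace.
\end{thm}

\begin{proof}
By~\cite{OAI}, Lemma~\ref{lem:witness} and (Q5), there is an algebra $G$ with a quasitrace $Q_0$
that is generated by elements $g_1,\ldots,g_r$ satisfying
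\[
\sum g_i^*g_i=1,\qquad\Bigl\|\sum g_ig_i^*\Bigr\|<1.
\]
It has no tracial state.
Let $P$ be the universal unital C$^*$--algebra generated by contractions $x_1,\ldots,x_r$.
Let $\theta:P\to G$ send $x_i$ to $g_i$, and let $\chi$ be the character of $P$ with $\chi(x_i)=0$.
The algebra $P$ is residually finite dimensional,
since every tuple of contractions is the $*$--strong limit of its finite dimensional compressions.

\begin{claim}
\label{claim:alpha}
For every finite set $F\subseteq P$ and $\eps>0$, there is an endomorphism $\alpha$ of $P$ such that $\theta\circ\alpha=\theta$ and
$|\tau(\alpha(a))-\chi(a)|<\eps$ for all $a\in F$ and all tracial states $\tau$ on $P$.
\end{claim}
\begin{proof}
Let $(e_n)$ be an increasing approximate unit of $\ker\theta$.
For a tracial state $\tau$ on $P$, the functional $a\mapsto\lim_n\tau(a(1-e_n))$ is positive and tracial and vanishes on $\ker\theta$.
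As $G$ has no tracial state, it is zero.
By Dini's theorem, $\tau(1-e_n)\to0$ uniformly in $\tau$.

Define $\alpha(x_i)=(1-e_n)x_i$.
Then $\theta\circ\alpha=\theta$.
For every nonempty word $w$ in the $x_i$ and $x_i^*$, the Cauchy--Schwarz inequality and traciality give
$|\tau(\alpha(w))|\le\tau(1-e_n)^{1/2}$, while $\chi(w)=0$.
Approximating the elements of $F$ by polynomials, we see that any large $n$ will do.
\end{proof}

We construct algebras $B_n=M_{k_n}\otimes P$ and homomorphisms $\beta_n:B_n\to B_{n+1}$ recursively, starting with $k_1=1$.
Once $B_n$ is defined, fix a dense sequence in it.
Let $F_n\subseteq B_n$ consist of the images of the first $n$ terms of the sequences fixed in $B_1,\ldots,B_n$.
By Claim~\ref{claim:alpha}, choose an endomorphism $\alpha_n$ of $P$ with $\theta\circ\alpha_n=\theta$ and
\begin{equation}
\label{eq:alpha}
\bigl|(\tr\otimes(\tau\circ\alpha_n))(f)-(\tr\otimes\chi)(f)\bigr|<1/n
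\end{equation}
for all $f\in F_n$ and all tracial states $\tau$ on $P$.
Choose a representation $\pi_n:P\to M_{d_n}$ with
\begin{equation}
\label{eq:pi}
\|(\id\otimes\pi_n)(f)\|\ge\|f\|/2,\qquad(f\in F_n).
\end{equation}
Put $l_n=2^nd_n$ and $k_{n+1}=k_n(l_n+d_n)$.
Let $\beta_n$ be the tensor product of the identity of $M_{k_n}$ with the homomorphism
\[
P\to M_{l_n+d_n}\otimes P,\qquad a\mapsto\bigl(1_{l_n}\otimes\alpha_n(a)\bigr)\oplus\bigl(\pi_n(a)\otimes1\bigr).
\]
Let $B$ be the inductive limit, and write $w_n=l_n/(l_n+d_n)$.
Note that $w=\prod_nw_n>0$.

\begin{claim}
$B$ is simple and monotracial.
\end{claim}
\begin{proof}
A nonzero closed ideal of $B$ contains an element of norm one that is the image of some $b\in B_n$.
Choose a term $f$ of the dense sequence of $B_n$ with $\|b-f\|<1/4$.
Denote by $b_m$ and $f_m$ the images in $B_m$.
For large $m$ we have $f_m\in F_m$, and $\|f_m\|>3/4$.
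By~\eqref{eq:pi}, $(\id\otimes\pi_m)(b_m)\ne0$.
Hence $b_{m+1}^*b_{m+1}$ dominates a nonzero positive element of $M_{k_{m+1}}\otimes1$, and the ideal contains $1$.

Each $B_n$ has a tracial state, so $B$ has one by compactness.
Any tracial state of $B$ induces on $B_{n+1}$ a state $\tr\otimes\tau$, with $\tau$ tracial.
It therefore induces on $B_n$ the state
\[
w_n\,\tr\otimes(\tau\circ\alpha_n)+(1-w_n)\,\tr\otimes(\tr\circ\pi_n).
\]
By~\eqref{eq:alpha}, two tracial states of $B$ differ by less than $2/n$ on the image of $F_n$.
These images increase and have dense union, so the two states coincide.
\end{proof}

It remains to find the second quasitrace.
The quasitraces $k_n^{-1}Q_0\circ(\id\otimes\theta)$ on $B_n$ have a limit along $\omega$,
which descends to $\prod B_n/\bigoplus B_n$.
Let $Q$ be its restriction to $B$.
Because $\theta\circ\alpha_j=\theta$ for all $j$, the composite
\[
P=B_1\to B_n\to M_{k_n}\otimes G
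\]
is, up to a permutation of the basis, the direct sum of $l_1\cdots l_{n-1}$ copies of $\theta$ and a representation by scalar matrices.
In the latter summand, $\sum x_i^*x_i$ and $\sum x_ix_i^*$ have the same trace.
Consequently their images in $B$ satisfy
\[
Q\Bigl(\sum x_i^*x_i\Bigr)-Q\Bigl(\sum x_ix_i^*\Bigr)=w\Bigl(1-Q_0\Bigl(\sum g_ig_i^*\Bigr)\Bigr)>0,
\]
and $Q$ is not a trace.
\end{proof}

\begin{cor}
\label{cor:no}
There is a separable, simple, monotracial C$^*$--algebra $B$ such that $A\otimes B$ fails to be selfless
for every selfless $A$ whose trace is amenable.
In particular, $\Zc\otimes B$ is not selfless.
\end{cor}

\begin{proof}
Take $B$ from Theorem~\ref{thm:example}.
By Lemma~\ref{lem:extend}, $A\otimes B$ has a quasitrace that is not a trace.
By (S2) it is not selfless.
\end{proof}

The same argument proves statement~(b) of the introduction.

\section{Selfless tensor products.}
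\label{sec:selfless}

We finish with statements~(a) and~(c).
The first says that, when the selfless factor is exact, there is no counterexample without extra quasitraces.

\begin{thm}
\label{thm:a}
Let $(A,\tau)$ be exact and selfless.
Let $B$ be a simple C$^*$--algebra with a tracial state $\rho$ that is its only quasitrace.
Then $A\otimes B$ is selfless.
\end{thm}

\begin{proof}
If $B$ is a matrix algebra, this follows from Lemma~\ref{lem:known}.
So assume that $B$ is infinite dimensional, and regard it as a subalgebra of the II$_1$ factor $N=\pi_\rho(B)''$.
The algebra $A\otimes B$ is simple, and by~\eqref{eq:dixmier} its only tracial state is $\tau\otimes\rho$.
Write $d=d_{\tau\otimes\rho}$.
By (S3), it suffices to prove strict comparison.
We may replace $B$ by matrices over $B$, so it is enough to show that $x\precsim y$
for positive $x,y\in A\otimes B$ with $d(x)<d(y)$.

We first set aside a small part of $y$.
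The hereditary subalgebra generated by $y$ is infinite dimensional,
so it contains arbitrarily many pairwise orthogonal nonzero positive elements.
Thus it contains a positive $c$ with $\|c\|=1$ and $d(c)<d(y)-d(x)$.
Let
\[
g=(1-2c)_+,\qquad y'=gyg,\qquad y_0=(c-\tfrac12)_+.
\]
Then $y'$ and $y_0$ are orthogonal elements of that hereditary subalgebra, so $y'\oplus y_0\precsim y$, and $y_0\ne0$.
From $y^{1/2}=gy^{1/2}+(1-g)y^{1/2}$ we get $d(y)\le d(y')+d(c)$.
Hence $d(x)<d(y')$.

\begin{claim}
\label{claim:small}
There is $\delta>0$ such that $1\otimes e\precsim y_0$ for every positive $e\in B$ with $d_\rho(e)<\delta$.
\end{claim}
\begin{proof}
Kirchberg's slice lemma~\cite[Lemma 4.1.9]{Ro:book} gives nonzero positive $a\in A$ and $b\in B$ with $a\otimes b\precsim y_0$.
By (S2) we may take $\Zc\subseteq A$.
Choose a nonzero positive $z\in\Zc$ with $d_\tau(z)<d_\tau(a)$, so that $z\precsim a$.
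The simple $\Zc$--stable algebra $\Zc\otimes B$ has strict comparison with respect to the set of its quasitraces~\cite{Ro:Z}.
By Theorem~\ref{thm:qt}, that set consists of the product trace alone.
So $1\otimes e\precsim z\otimes b\precsim y_0$ whenever $d_\rho(e)<d_\tau(z)d_\rho(b)$.
\end{proof}

\begin{claim}
\label{claim:almost}
For all $\eps,\delta>0$ there is a positive $e\in B$ with $d_\rho(e)<\delta$ and
$(x-2\eps)_+\precsim y'\oplus(1\otimes e)$.
\end{claim}
\begin{proof}
By (S3) and Lemma~\ref{lem:known}, $A\otimes N$ is selfless, so $x\precsim y'$ in $A\otimes N$.
By~\eqref{eq:quotient}, there is $v\in A\otimes\ell^\infty(B)$ such that $x-vy'v^*$ has norm less than $\eps$ modulo $A\otimes J_\rho$.
Then $k=(x-vy'v^*-\eps)_+$ belongs to $A\otimes J_\rho$.
Choose a positive contraction $f=(f_n)\in J_\rho$, and then $\gamma>0$, such that $\tilde e=(f-\gamma)_+$ satisfies
$\|k-(1\otimes\tilde e)k(1\otimes\tilde e)\|<\eps$.
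It follows that
\[
x-2\eps\le vy'v^*+k-\eps\le vy'v^*+\|k\|(1\otimes\tilde e).
\]
We have $d_\rho\bigl((f_n-\gamma)_+\bigr)\le\rho(f_n)/\gamma$, which tends to zero along $\omega$.
Choose $n$ for which it is less than $\delta$, and put $e=(f_n-\gamma)_+$.
Evaluating at the $n$th coordinate gives $x-2\eps\le q$, where $q=v_ny'v_n^*+\|k\|(1\otimes e)$.
Multiplying on both sides by $(x-2\eps)_+$, we conclude that
$(x-2\eps)_+\precsim q\precsim y'\oplus(1\otimes e)$.
\end{proof}

By Claims~\ref{claim:small} and~\ref{claim:almost}, $(x-2\eps)_+\precsim y'\oplus y_0\precsim y$ for every $\eps>0$.
Therefore $x\precsim y$.
\end{proof}

When the exact factor has a nonamenable trace, the conclusion of Lemma~\ref{lem:known} improves to complete selflessness,
and an arbitrary simple monotracial factor can be added.

\begin{thm}
\label{thm:c}
Let $(A,\tau)$ be separable, simple, monotracial and exact, with $\tau$ not amenable.
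Let $(D,\kappa)$ be selfless, and let $(B,\rho)$ be simple and monotracial, possibly equal to $\Cpx$.
Then $A\otimes D\otimes B$ is completely selfless.
\end{thm}

\begin{proof}
Embed $A$ in $\Oc_2$.
Let $F\subseteq A$, $F'\subseteq D$ and $F''\subseteq B$ be finite sets of contractions containing the units, and let $\eps>0$.
By~\eqref{eq:family} and~\eqref{eq:dixmier}, there are selfadjoint $y_1,\ldots,y_m\in B$ with $\sum y_i^2=1$ and
$\|\sum y_iby_i-\rho(b)1\|<\eps$ for $b\in F''$.
Choose a measure $\mu_0$ on $A$ satisfying~\eqref{eq:dixmier} for $F$ and $\eps$.
Let $\mu$ and $T_1,\ldots,T_m$ be given by Proposition~\ref{prop:creation}, with $\eps/m^2$ in place of $\eps$.
Then $\mu$ satisfies~\eqref{eq:dixmier} as well.
Put
\[
T=\sum_iT_i\otimes y_i\in\Oc_2\otimes D\otimes B.
\]
We have $T+T^*=\sum_i(T_i+T_i^*)\otimes y_i\in A\otimes D\otimes B$.
For $a\in F$, $d\in F'$ and $b\in F''$, the element
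\[
T^*(a\otimes d\otimes b)T=\sum_{i,j}T_i^*(a\otimes d)T_j\otimes y_iby_j
\]
is within $\eps$ of $\kappa(d)\,\Theta_\mu(a)\otimes1\otimes\sum_iy_iby_i$,
and hence within $3\eps$ of $\tau(a)\kappa(d)\rho(b)1$.
In particular $\|T\|^2\le1+3\eps$.
Letting the finite sets increase and $\eps$ decrease, we obtain a net to which Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{cor}
Let $(A,\tau)$ be separable, simple, monotracial, exact and $\Zc$--stable.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\tau$ is not amenable.
\item[(ii)] $A\otimes B$ is completely selfless for every simple monotracial $B$.
\item[(iii)] $A\otimes B$ is selfless for every simple monotracial $B$.
\end{enumerate}
If these conditions fail and $B$ is simple and monotracial,
then $A\otimes B$ is selfless if and only if every quasitrace on $B$ is a trace.
\end{cor}

\begin{proof}
The algebra $A\cong A\otimes\Zc$ is selfless by Lemma~\ref{lem:known}.
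Theorem~\ref{thm:c} with $D=\Zc$ shows that (i) implies (ii), which implies (iii).
By Corollary~\ref{cor:no}, (iii) implies (i).
The last assertion follows from Theorem~\ref{thm:a} in one direction,
and from Lemma~\ref{lem:extend} and (S2) in the other.
\end{proof}

\end{document}
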